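\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openproblem}{Open Problem}

\newcommand{\Sgt}{\mathrm{S}^{>}}
\newcommand{\Seq}{\mathrm{S}^{=}}
\newcommand{\Sne}{\mathrm{S}^{\neq}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Paz's inclusion problem for stochastic languages\\ is a Diophantine problem}
\author{Claude}
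\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paz asked in 1971 whether the set of strings that a probabilistic finite automaton accepts with probability exactly equal to a cutpoint is always a stochastic language. We prove that this question is equivalent to a statement in Diophantine approximation. The answer is positive if and only if every finite set of matrices over $\Z[x_1,\dots,x_k]$ admits a point of $\C^k$ at which all nonzero entries of products of length $n$ have modulus at least $c^n$, for some $c>0$. It is also positive if and only if every nondeterministic quantum finite automaton can be replaced by one whose nonzero acceptance probabilities are at worst exponentially small. The main step extracts the required point from an arbitrary probabilistic automaton for an explicit test language. We do not decide the problem in general. We answer it positively, without any hypothesis, for bounded languages and for commutative languages.
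\end{abstract}

\section{Introduction}

A probabilistic finite automaton (PFA) and a cutpoint sort the input strings into those accepted with probability above, at, and below the cutpoint. Sets of the first kind form the class $\Sgt$ of stochastic languages, and sets of the second kind form the class $\Seq$. The complements of the members of $\Seq$ make up $\Sne$, which is contained in $\Sgt$. Paz \cite[p.~173]{Pa71} asked whether $\Seq\subseteq\Sgt$.

The question has a quantum meaning. Yakary{\i}lmaz and Say \cite{YSa} showed that nondeterministic quantum finite automata (NQFA's) recognize exactly $\Sne$. So Paz's question asks whether a language that a quantum automaton recognizes with negative one-sided error is always recognized by a PFA with a strict cutpoint. It is Open Problem~6 of \cite{YSa}, where it stands in the way of a direct proof that word problems of free groups are stochastic.

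For rational transition probabilities the answer is positive, by a result of Turakainen \cite{Tu69B}. On an input of length $n$, an acceptance probability that misses the cutpoint misses it by at least $c^{n+1}$, and an automaton can compare this distance with an exponential. Real probabilities offer no such gap. One can try to create it by moving the transcendental parameters of the machine to a better position. This is an instance of a well-known difficulty. Gamburd, Jakobson and Sarnak \cite{GJS} observed that nontrivial words in algebraic elements of $\mathrm{SU}(2)$ stay exponentially far from the identity, and the same \emph{Diophantine property} is conjectured for almost all elements. Kaloshin and Rodnianski \cite{KR} proved a bound of the form $e^{-Cn^2}$. Varj\'u \cite{Va} treated a family of affine groups, and Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS} treated nilpotent groups. Remscrim \cite{Re} used Diophantine representations to build two-way quantum automata for word problems.

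In these constructions of automata, a gap is a sufficient condition. A PFA for a language in $\Seq$ need not resemble the machine that defines the language, so one could hope to answer Paz's question by some different construction. We show that this cannot be done without also solving the Diophantine problem. Our main result, Theorem~\ref{thm:main}, says that the following statements are equivalent.
\begin{enumerate}
\item $\Seq\subseteq\Sgt$.
\item Every NQFA has an equivalent NQFA that accepts each member $w$ of the language with probability at least $c^{|w|+1}$, for some $c>0$.
\item Every language recognized by an NQFA is recognized with one-sided bounded error by a one-way quantum automaton that may restart.
\item For every finite set of matrices over $\Z[x_1,\dots,x_k]$ there are $\theta\in\C^k$ and $c>0$ such that $|P(\theta)|\ge c^n$ for every nonzero entry $P$ of a product of $n$ of the matrices.
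\end{enumerate}
The substantial implication is from 1 to 4. It assumes nothing about the PFA, whose matrices may be singular and whose acceptance probabilities may approach the cutpoint arbitrarily fast. Whether the four statements are true is not settled here. The equivalence does show what a solution requires. For example, a positive answer would give every finitely generated complex linear group a faithful Diophantine representation, and would give an optimal lower bound for computing powers of polynomials by algebraic branching programs of bounded width.

Section~2 fixes notation and collects known facts. Section~3 contains a structure theorem for automata that recognize the identity element of a group. Section~4 uses it to prove the equivalence. Section~5 proves the inclusion for bounded and for commutative languages, and Section~6 lists the remaining questions.

\section{Preliminaries}

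\subsection{Automata}

\begin{definition}
A \emph{series} over an alphabet $\Sigma$ is a function $f(w)=\alpha M(w)\beta$, where $M:\Sigma^*\to\R^{d\times d}$ is a monoid homomorphism, $\alpha$ is a real row vector and $\beta$ is a real column vector.
\end{definition}

These are the functions computed by generalized probabilistic finite automata. Every linear function of the entries of $M(w)$ is a series, and so is $c^{|w|+1}$. Direct sums and tensor products show that series are closed under linear combinations and pointwise products.

A \emph{Kondacs--Watrous automaton} (KWQFA) \cite{KW} reads $\triangleright w\triangleleft$ once from left to right. Each symbol applies a unitary matrix, after which a measurement tests whether a halting state has been entered. An NQFA is a KWQFA whose language consists of the strings accepted with nonzero probability. The class of these languages is NQL.

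In a \emph{restarting} KWQFA \cite{YSb}, each halting state accepts, rejects, or restarts the computation. Let $p_{acc}(w)$ and $p_{rej}(w)$ be the probabilities of accepting and rejecting in one round, and require their sum to be positive. The machine recognizes $L$ with \emph{one-sided bounded error} if $p_{acc}=0$ outside $L$ and $p_{acc}\ge 2p_{rej}$ on $L$.

\subsection{Languages}

\begin{fact}\label{fact:classes}
\cite{Tu69,Pa71} A language is in $\Sgt$, $\Seq$ or $\Sne$ if and only if it has the form $\{w: f(w)>0\}$, $\{w:f(w)=0\}$ or $\{w:f(w)\ne0\}$, respectively, for a series $f$. These classes are closed under intersection with regular languages.
\end{fact}

\begin{fact}\label{fact:quantum}
\cite{LQ,YSa} The probability that a KWQFA halts in a given set of states is a series. Moreover, $\mathrm{NQL}=\Sne$.
\end{fact}

\begin{fact}\label{fact:simulate}
For any two series $f_1,f_2$ there are $\mu>0$ and a KWQFA with two halting states $q_1,q_2$ such that $q_i$ is entered only on the right end-marker, with amplitude $\mu^{|w|+2}f_i(w)$.
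\end{fact}

This is the construction used in \cite{YSa}. One runs the two series in parallel, scales all transition maps by $\mu$ so that they become contractions, and completes them to unitaries using additional halting states.

\subsection{Diophantine points}

\begin{definition}
A \emph{system} is a finite set $\cA$ of square matrices of one size over $\Z[x]=\Z[x_1,\dots,x_k]$, where $k\ge1$. A point $\theta\in\C^k$ is \emph{Diophantine for $\cA$} if there is $c>0$ such that
\[
|P(\theta)|\ge c^n
\]
whenever $n\geq 1$ and $P$ is a nonzero polynomial that is an entry of a product of $n$ members of $\cA$.
\end{definition}

Horner's rule gives a system whose products have every polynomial in $\Z[x]$ among their entries. A Diophantine point for that system must have algebraically independent coordinates. So algebraic points, the usual source of exponential gaps, are of no use.

Several proofs concern sequences indexed by $\nu=1,2,\dots$, together with a sequence of integers $n=n(\nu)\ge1$. We suppress the index. A sequence of numbers, or of matrices of a fixed size, is
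\begin{itemize}
\item \emph{moderate} if its norm is at most $C^n$ for some $C$ independent of $\nu$;
\item \emph{negligible} if, for each $c>0$, its norm is at most $c^n$ for all large $\nu$;
\item \emph{tame} if its terms are invertible, and both it and the sequence of inverses are moderate.
\end{itemize}
A moderate sequence times a negligible one is negligible. A product of a fixed number of tame sequences is tame. Since $n\ge1$, constant factors can be absorbed into $C^n$ and $c^n$.

\section{Automata That Recognize the Identity of a Group}

Suppose that input strings represent elements of a group $\Gamma$, and that a series is positive exactly on the strings representing $1$. Its matrices need not respect any relation of $\Gamma$. We show that they nevertheless determine a linear representation of $\Gamma$, and that this representation keeps certain elements away from the identity.

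\subsection{Cone families}

\begin{definition}
A \emph{cone family} over a group $\Gamma$ consists of a nonzero finite-dimensional real vector space $W$, nonempty sets $K_\gamma\subseteq\GL(W)$ for $\gamma\in\Gamma$, and a linear form $\varphi$ on $\End(W)$, such that
\begin{enumerate}
\item each $K_\gamma$ is closed under addition and under multiplication by positive numbers;
\item $K_\gamma K_\delta\subseteq K_{\gamma\delta}$;
\item $\varphi>0$ on $K_1$, and $\varphi\le0$ on $K_\gamma$ for $\gamma\neq1$.
\end{enumerate}
\end{definition}

The important requirement is that every member of every cone is invertible. We obtain it by the familiar device of choosing an element of least rank, applied to positive combinations of words.

\begin{lemma}\label{lem:cones}
Let $\Omega$ be a monoid, let $\pi:\Omega\to\Gamma$ be a surjective homomorphism, and let $M:\Omega\to\R^{d\times d}$ be a homomorphism. Suppose that $\alpha M(w)\beta>0$ if and only if $\pi(w)=1$. Then there are a cone family over $\Gamma$ and a linear map $X\mapsto\widehat X$ from $\R^{d\times d}$ to $\End(W)$ such that $\widehat{M(w)}\in K_{\pi(w)}$ for all $w\in\Omega$.
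\end{lemma}

\begin{proof}
Let $C_\gamma$ be the set of nonempty finite linear combinations, with positive coefficients, of matrices $M(w)$ with $\pi(w)=\gamma$. Then $C_\gamma C_\delta\subseteq C_{\gamma\delta}$, and $\alpha X\beta$ is positive on $C_1$ and nonpositive on the other cones. Choose $E\in C_1$ of least rank. It is nonzero, since $\alpha E\beta>0$. Put
\[
W=E\R^d,\qquad \widehat X=(EX)|_W,\qquad K_\gamma=\{\widehat X: X\in C_\gamma\},\qquad \varphi(T)=\alpha\,T(E\beta).
\]
If $X\in C_\gamma$ and $Y\in C_{\gamma^{-1}}$, then $EXEY\in C_1$. Hence $EXE$ has rank at least $\dim W$, which means that $\widehat X$ is invertible. The remaining requirements follow from $\widehat X\widehat Y=\widehat{XEY}$ and $\varphi(\widehat X)=\alpha EXE\beta$.
\end{proof}

Fix a cone family for the rest of this section. Let $V_\gamma$ be the linear span of $K_\gamma$, and write $\cB=V_1$. This is an algebra with an invertible element. By the Cayley--Hamilton theorem, it contains $I$ and the inverse of each of its invertible elements. If $X\in K_\gamma$ and $Y\in K_{\gamma^{-1}}$, then $X\cB\subseteq V_\gamma$ and $YV_\gamma\subseteq\cB$. Comparing dimensions gives
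\begin{equation}\label{eq:coset}
V_\gamma=X\cB\qquad(X\in K_\gamma).
\end{equation}

\begin{lemma}\label{lem:triangular}
Every member of $K_1$ has only positive real eigenvalues. The quotient of $\cB$ by its radical is a product of copies of $\R$.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$ be a complex number that is not a positive real. The powers of $\lambda/|\lambda|$ form a nontrivial finite subgroup or a dense subset of the unit circle. So some nontrivial nonnegative combination of $\lambda,\lambda^2,\dots$ is zero. If $\lambda$ were an eigenvalue of $X\in K_1$, the same combination of $X,X^2,\dots$ would be a singular member of $K_1$. This proves the first claim.

Let $S$ be a simple quotient of $\cB$, and let $K$ be the image of $K_1$ in $S$. It is a convex cone that is closed under products and spans $S$, so it has nonempty interior. The eigenvalues of its members are positive reals. By Wedderburn's theorem, $S$ is the algebra of $j\times j$ matrices over $\R$, $\C$ or the quaternions.

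The complex case is impossible, because an open set contains matrices with nonreal trace. A quaternionic matrix with real eigenvalues, viewed as a complex $2j\times2j$ matrix, has a repeated eigenvalue. Such matrices lie in a proper algebraic subset of $S$, since $\diag(i,2i,\dots,ji)$ has $2j$ distinct eigenvalues. So this case is impossible as well. (Burnside-type theorems for semigroups with real spectra are studied in \cite{Ya}.)

Suppose that $S=\R^{j\times j}$ with $j\ge2$. Some member of $K$ has distinct eigenvalues, and its normalized powers converge to a matrix $uv^{\mathtt T}$ of rank one. The closure $\overline K$ therefore contains $ab^{\mathtt T}$ for all $a\in Ku$ and $b^{\mathtt T}\in v^{\mathtt T}K$. Both sets span, so we may choose bases $a_1,\dots,a_j$ and $b_1,\dots,b_j$ from them. The determinant of $\sum_i a_ib_i^{\mathtt T}$ is nonzero, and changes sign when $b_1$ and $b_2$ are exchanged. Both sums lie in $\overline K$, where the determinant is nonnegative. This contradiction shows that $S=\R$.
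\end{proof}

\subsection{A representation and its separation property}

The next lemma adapts Chevalley's construction of linear representations of quotient groups \cite[\S5]{Bo}.

\begin{lemma}\label{lem:rep}
There are a nonzero finite-dimensional real representation $\rho$ of $\Gamma$ and a constant $C$ such that
\[
\dist(X,\cB)\le C\,\|X\|\,\|\rho(\gamma)-I\|\qquad(\gamma\in\Gamma,\ X\in K_\gamma).
\]
\end{lemma}

\begin{proof}
Let $a=\dim\cB$. Let $U$ be the sum of the lines $l_\gamma=\bigwedge^aV_\gamma$ in $\bigwedge^a\End(W)$. By (\ref{eq:coset}), left multiplication by $X\in K_\delta$ induces an automorphism $L_X$ of $U$ that sends $l_\gamma$ to $l_{\delta\gamma}$. Let $\mathcal D$ be the algebra of endomorphisms of $U$ that commute with $L_Z$ for all $Z\in K_1$.

For $X\in K_\delta$, $Y\in K_{\delta^{-1}}$ and $Z\in K_1$, we have
\[
XZX^{-1}=(XZY)(XY)^{-1},\qquad X^{-1}ZX=(YX)^{-1}(YZX).
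\]
So $X$ normalizes the group generated by $K_1$, and conjugation by $L_X$ preserves $\mathcal D$. On $\mathcal D$, this conjugation is inverse to conjugation by $L_Y$, so it depends only on $\delta$. Call it $\rho(\delta)$. This defines a representation of $\Gamma$ on $\mathcal D$.

Use Euclidean norms. Choose a basis of $U$ consisting of vectors on the lines $l_\gamma$, including a unit vector $\omega\in l_1$. Each $L_Z$ with $Z\in K_1$ is diagonal in this basis. Hence the coordinate projection $p$ onto $l_1$ belongs to $\mathcal D$. The operator $\rho(\gamma)p$ has image $l_\gamma$. Therefore $\omega'=(\rho(\gamma)p)\omega$ lies in $l_\gamma$, and $\|\omega'-\omega\|=O(\|\rho(\gamma)-I\|)$. For $X\in V_\gamma$ we have $X\wedge\omega'=0$, and so
\[
\dist(X,\cB)=\|X\wedge\omega\|=\|X\wedge(\omega-\omega')\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:separation}
Let $\rho$ be as in Lemma~\ref{lem:rep}. There are no sequences $\gamma_1,\gamma_2$ of elements of $\Gamma$ with all of the following properties.
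\begin{enumerate}
\item For each $\nu$, the elements $\gamma_1,\gamma_2$ freely generate a free semigroup.
\item For $i=1,2$, the sequences $\rho(\gamma_i)-I$ and $\rho(\gamma_i^{-1})-I$ are negligible.
\item For $i=1,2$, there are tame sequences $X_i\in K_{\gamma_i}$ and $Y_i\in K_{\gamma_i^{-1}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that such sequences exist. By Lemma~\ref{lem:rep}, there are $a_i,b_i\in\cB$ such that $X_i-a_i$ and $Y_i-b_i$ are negligible. After finitely many indices are discarded, $a_i$ and $b_i$ are tame. We will construct a member of $K_1$ and a member of another cone on which $\varphi$ has the same sign.

\emph{A quotient of $\cB$.} Fix a finite set $F\subseteq K_1$ that spans $\cB$. The set $\{T\in\cB:\varphi(\cB T\cB)=0\}$ is a proper ideal. Let $\cB'$ be the quotient by it, and write $T'$ for the image of $T$. Then
\[
\|T'\|_\varphi=\max_{G,H\in F}|\varphi(GTH)|
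\]
is a norm on $\cB'$. By Lemma~\ref{lem:triangular}, $\cB'$ modulo its radical is $\R^t$ for some $t\ge1$. Let $\chi_1,\dots,\chi_t$ be the corresponding homomorphisms to $\R$, regarded also as functions on $\cB$. They are positive on $K_1$.

Since $K_1$ has interior in $\cB$, it contains an element $Z$ at which the $\chi_i$ take distinct values. After rescaling and renumbering, $\chi_1(Z)=1$ and $0<\chi_i(Z)<1$ for $i>1$. Let $e\in\cB'$ be the spectral idempotent of $Z'$ for the eigenvalue $1$, and put $E_N=e(Z')^N\in e\cB'e$. The norm of $E_N$ grows at most polynomially in $N$, and
\begin{equation}\label{eq:pad}
(Z')^N=E_N+O(\eta^N)\qquad\text{for some }\eta<1.
\end{equation}
Since $\chi_1(e)=1$ and $\chi_i(e)=0$ for $i>1$, we have $e\cB'e=\R e\oplus J$, where $J$ is a nilpotent ideal of $e\cB'e$. Fix $j\ge1$ with $J^j=0$.

\emph{An identity in $e\cB'e$.} Define words over $\{\mathtt1,\mathtt2\}$ by $u_0=\mathtt1$, $v_0=\mathtt2$, $u_{i+1}=u_iv_i$ and $v_{i+1}=v_iu_i$. These are the words of Mal'cev's identities for nilpotent groups \cite{Ma}. Substitute any two elements of $e\cB'e$ for the letters. Then $u_1-v_1\in J$. Moreover, $u_{i+1}-v_{i+1}$ is the additive commutator of $u_i-v_i$ with $v_i$, and the scalar part of $v_i$ contributes nothing to it. By induction $u_i-v_i\in J^i$. Thus $u_j=v_j$ holds identically in $e\cB'e$.

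\emph{The two products.} Let $N\ge1$. Obtain $X_u$ and $X_v$ from $u_j$ and $v_j$ by substituting $Z^NX_iZ^N$ for the letter $i$. Obtain $Y$ from the reversal of $v_j$ by substituting $Z^NY_iZ^N$. Put $T_u=X_uY$ and $T_v=X_vY$. Then $T_v\in K_1$. On the other hand, $T_u\in K_\gamma$ for
\[
\gamma=u_j(\gamma_1,\gamma_2)\,v_j(\gamma_1,\gamma_2)^{-1},
\]
and $\gamma\ne1$ by property 1.

Let $t_u,t_v\in\cB$ be the same products with $a_i,b_i$ in place of $X_i,Y_i$. Their images in $\cB'$ become equal if every $(Z')^N$ is replaced by $E_N$. The number of factors is fixed, so (\ref{eq:pad}) gives
\[
\|t_u'-t_v'\|_\varphi\le C_1^n\eta_1^N,
\]
with constants $C_1$ and $\eta_1<1$ independent of $N$ and $\nu$. Also, $\chi_1(t_v)$ is a product of a fixed number of the tame numbers $\chi_1(a_i)$ and $\chi_1(b_i)$. Hence
\[
\|t_v'\|_\varphi\ge c_1^n,
\]
with $c_1>0$ independent of $N$ and $\nu$.

Choose an integer $N_0\geq1$ with $C_1\eta_1^{N_0}\le c_1/4$, and set $N=N_0n$. Then $\|t'_u-t'_v\|_\varphi\le c_1^n/4$. The sequence $Z^N$ is now moderate, so $T_u-t_u$ and $T_v-t_v$ are negligible. Choose $G,H\in F$ with $|\varphi(Gt_vH)|\ge c_1^n$. Since $\varphi(GT_vH)>0$, for large $\nu$ we must have $\varphi(Gt_vH)\ge c_1^n$. It follows that $\varphi(GT_uH)\ge c_1^n/2>0$ for large $\nu$. This is impossible, because $GT_uH\in K_\gamma$.
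\end{proof}

\section{A Characterization of the Inclusion $\Seq\subseteq\Sgt$}

\subsection{From Diophantine points to automata}

\begin{lemma}\label{lem:poly}
For every series $f$ over $\Sigma$ there is a system $\{A_\sigma:\sigma\in\Sigma\cup\{\triangleright,\triangleleft\}\}$ such that $f(w)=0$ if and only if the product $A_{\triangleright w\triangleleft}$ of the matrices along $\triangleright w\triangleleft$ is zero. For every $\theta\in\C^k$, the sum $g_\theta(w)$ of the squared moduli of the entries of $A_{\triangleright w\triangleleft}(\theta)$ is a series.
\end{lemma}

\begin{proof}
Write $f(w)=\alpha M(w)\beta$. The entries of $\alpha$, $\beta$ and the $M(\sigma)$ lie in a field that is a finite extension of a copy of $\Q(x_1,\dots,x_k)$, for some $k\ge1$. The regular representation embeds this field in a matrix algebra over $\Q(x)$. Replace every entry by its image, clear denominators, and pad the images of $\alpha$ and $\beta$ with zeros to make them square. The product $A_{\triangleright w\triangleleft}$ is a nonzero polynomial times the padded image of $f(w)$. The real and imaginary parts of its entries at $\theta$ are series, which proves the second claim.
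\end{proof}

\begin{lemma}\label{lem:easy}
Suppose that every system has a Diophantine point. Then every $L\in\mathrm{NQL}$ is recognized by an NQFA that accepts each $w\in L$ with probability at least $c^{|w|+1}$, for some $c>0$. It is also recognized with one-sided bounded error by a restarting KWQFA.
\end{lemma}

\begin{proof}
Write $L=\{w:f(w)\ne0\}$, and apply Lemma~\ref{lem:poly} with a Diophantine point $\theta$. Then $g_\theta=0$ outside $L$, and $g_\theta(w)\ge c_0^{|w|+1}$ on $L$, for some $c_0>0$. Apply Fact~\ref{fact:simulate} to $f_1=g_\theta$ and $f_2(w)=(c_0/2)^{|w|+1}$. For the first machine, let $q_1$ accept and let all other halting states reject. For the second, let $q_1$ accept, let $q_2$ reject, and let all other halting states restart.
\end{proof}

\subsection{A test language}

Let $\cA$ be a system of $m\times m$ matrices. Enlarging a system only makes it harder to find a Diophantine point, so we assume that $\cA$ contains the identity and all matrix units $e_{ij}$. Let $\ell(P)$ be the least $n\ge1$ such that $P$ is the $(1,1)$ entry of a product of $n$ members of $\cA$. We consider only polynomials for which such an $n$ exists. Every larger $n$ then works too. The matrix units show that $\ell(P)\le n+2$ for any entry $P$ of a product of length $n$, and that
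\begin{equation}\label{eq:product}
\ell(PQ)\le\ell(P)+\ell(Q)+1.
\end{equation}

The alphabet $\Delta=\{A^+,A^-:A\in\cA\}\cup\{\diamond\}$ acts on pairs of row vectors in $\Z[x]^m$ by
\[
A^{\pm}:(y,z)\mapsto(y,\ z\pm yA),\qquad \diamond:(y,z)\mapsto(z,0).
\]
For $u\in\Delta^*$, let $\val(u)$ be the first coordinate of $y$ after $u$ has been applied to $(e_1,0)$.

Consider the following matrices over the ring $\Z[x^{\pm1}]$ of Laurent polynomials:
\[
\tau(P)=\begin{pmatrix}1&P\\0&1\end{pmatrix},\quad
t_i=\begin{pmatrix}x_i&0\\0&1\end{pmatrix},\quad
d=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
They satisfy $\tau(P)\tau(Q)=\tau(P+Q)$, $t_i\tau(P)t_i^{-1}=\tau(x_iP)$ and $d\tau(P)d=\tau(-P)$. Let $\Gamma$ be the group generated by all of them. Regard $\Lambda=\{d,s,t_1^{\pm1},\dots,t_k^{\pm1}\}$ as a set of letters, and put
\[
\Omega=(\Lambda\cup\Delta^*\#)^*.
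\]
Let $\pi:\Omega\to\Gamma$ be the homomorphism that sends each letter of $\Lambda$ to its matrix and each block $u\#$ to $\tau(\val(u))$. It is surjective, because the empty string has value $1$.

\begin{definition}
The \emph{test language} of $\cA$ is $L_\cA=\{w\in\Omega:\pi(w)=I\}$.
\end{definition}

\begin{lemma}\label{lem:test}
$L_\cA\in\Seq$.
\end{lemma}

\begin{proof}
Replace the variables by algebraically independent real numbers. We maintain the vector $(G,\,G\otimes(y,z))$, where $G$ is a $2\times2$ matrix. Initially $G=I$ and $(y,z)=(e_1,0)$. A letter of $\Delta$ acts on the factor $(y,z)$. The letter $\#$ replaces $G$ by $G+(y_1G)e_{12}$, and a letter $\lambda\in\Lambda$ replaces $G$ by $G\lambda$. In these two cases, the second component is reset to the new $G$ tensored with $(e_1,0)$.

All of these updates are linear, since $y_1G$ is part of the vector. After a string $w\in\Omega$, the matrix $G$ is $\pi(w)$. So the sum of the squares of the entries of $G-I$ is a series whose zero set meets the regular language $\Omega$ in $L_\cA$.
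\end{proof}

\subsection{From automata to Diophantine points}

To apply Theorem~\ref{thm:separation}, we need tame matrices. The letter $\diamond$ erases information, so the matrix that a recognizing automaton assigns to a block may be very close to singular. The next lemma gets around this by offering many blocks for essentially the same polynomial.

\begin{lemma}\label{lem:condition}
Let $\delta$ be a series over $\Delta$ that has no zeros. There is a constant $C$ such that for every $P$, with $n=\ell(P)$, there are a string $u\in\Delta^*$ and an integer $\kappa$ satisfying
\[
|u|\le Cn,\qquad 1\le\kappa\le C^n,\qquad\val(u)=\kappa P,\qquad|\delta(u)|\ge C^{-n}.
\]
\end{lemma}

\begin{proof}
Write $\delta(u)=\alpha'T(u)\beta'$ with $D\times D$ matrices. For any real $D\times D$ matrix $T$ and any $N\ge D$, we have
\begin{equation}\label{eq:back}
T^D=\sum_{i=0}^{D-1}c_{N,i}T^{N+i}\qquad\text{with}\qquad\sum_i|c_{N,i}|\le C_T^N.
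\end{equation}
This is trivial if $T^D=0$. Otherwise $T$ is invertible on the image of $T^D$, and the $c_{N,i}$ are the coefficients of $t^{D-N}$ reduced modulo the characteristic polynomial of that restriction.

Order $\cA$ arbitrarily and put
\[
o=\Big(\prod_{A\in\cA}(A^+)^D(A^-)^D\Big)\diamond.
\]
Let $o(A,\lambda)$ be the same string with the exponent of the single letter $A^+$ raised to $D+\lambda$. It maps $(y,0)$ to $(\lambda yA,0)$. Applying (\ref{eq:back}) to $T(A^+)$ with $N=D+1$ gives, for each $A\in\cA$, a fixed relation
\begin{equation}\label{eq:switch}
T(o)=\sum_{\lambda=1}^Db_{A,\lambda}\,T(o(A,\lambda)).
\end{equation}

Next apply (\ref{eq:back}) to $T(o)$ with $N=n+D$. Since $\delta(o^D)\ne0$, there is an $n'$ with $n+D\le n'<n+2D$ such that $|\delta(o^{n'})|\ge C_0^{-n}$. Here $C_0$ does not depend on $P$. Write $P$ as the $(1,1)$ entry of $A_1\cdots A_{n'}$, and expand the $i$th factor of $T(o)^{n'}$ by (\ref{eq:switch}) with $A=A_i$. This expresses $\delta(o^{n'})$ as a linear combination of the values of $\delta$ on the strings
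\[
u=o(A_1,\lambda_1)\cdots o(A_{n'},\lambda_{n'}),\qquad1\le\lambda_i\le D.
\]
The absolute values of the coefficients have sum at most exponential in $n$. So one of these strings has $|\delta(u)|\ge C^{-n}$, for a suitable constant $C$. Its length is $O(n)$ and its value is $\lambda_1\cdots\lambda_{n'}P$.
\end{proof}

The evaluation points come from the following argument, of a kind used in rigidity theorems for linear groups since \cite{BMS}.

\begin{lemma}\label{lem:points}
Let $\rho$ be a nonzero finite-dimensional representation of $\Gamma$. There are a nonempty finite set $\Theta\subseteq\C^k$ and integers $N,r\ge1$ with the following property. Let $P$ be a sequence of polynomials with $\ell(P)\le n$ and with $\max_{\theta\in\Theta}|P(\theta)|$ negligible. Then, for every moderate sequence $\kappa$ of integers,
\[
\rho\big(\tau(\kappa(x_1^N-1)P^r)\big)-I
\]
is negligible.
\end{lemma}

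\begin{proof}
Work over $\C$. The matrices $\rho(\tau(Q))$, for $Q\in\Z[x^{\pm1}]$, commute, so they can be triangularized simultaneously. Their diagonal entries give a finite set of characters $\psi$ of the additive group $\Z[x^{\pm1}]$. Conjugation by $\rho(t_1)$ shows that $\psi\mapsto\psi(x_1\,\cdot\,)$ permutes this set. Let $N$ be the order of the permutation, and put $h=x_1^N-1$. Then every $\rho(\tau(hQ))$ is unipotent.

The function $\lambda(Q)=\log\rho(\tau(hQ))$ is additive. It satisfies $\lambda(x_iQ)=R_i\lambda(Q)$, where $R_i$ is the operator of conjugation by $\rho(t_i)$. The $R_i$ commute, and hence
\[
\lambda(Q)=Q(R_1,\dots,R_k)\,\lambda(1).
\]
Triangularize the $R_i$ simultaneously, and let $r$ be their size. Let $\Theta$ consist of the $r$ tuples formed by their corresponding diagonal entries.

The matrix $P(R_1,\dots,R_k)$ is moderate, since it is a block of a product of at most $n$ matrices from a fixed finite set. It is triangular, and its diagonal entries are the negligible numbers $P(\theta)$. It is therefore the sum of a moderate strictly triangular matrix and a negligible matrix, and its $r$th power is negligible. So $\lambda(\kappa P^r)$ is negligible, and so is $\exp\lambda(\kappa P^r)-I$.
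\end{proof}

\begin{theorem}\label{thm:hard}
If $L_\cA$ is stochastic, then $\cA$ has a Diophantine point.
\end{theorem}

\begin{proof}
Write $L_\cA=\{w:\alpha M(w)\beta>0\}$. Lemma~\ref{lem:cones}, applied to $\Omega$ and $\pi$, gives a cone family over $\Gamma$. Let $\rho$ be the representation of Lemma~\ref{lem:rep}, and take $\Theta,N,r$ from Lemma~\ref{lem:points}. We first claim that, for some $c\in(0,1)$,
\begin{equation}\label{eq:hit}
\max_{\theta\in\Theta}|P(\theta)|\ge c^{\ell(P)}\qquad\text{whenever }P\ne0.
\end{equation}
Suppose not. Then for each $\nu$ there is a $P\neq0$ with $\max_\Theta|P|\le\nu^{-n}$, where $n=\ell(P)$. This maximum is negligible.

For $u\in\Delta^*$, put $B(u)=\widehat{M(u\#)}\in K_{\tau(\val(u))}$. The entries of $B(u)$ are series in $u$. Hence $\delta(u)=\det B(u)$ is a series, and it has no zeros. By (\ref{eq:product}), $\ell(P^r)\le2rn$. Lemma~\ref{lem:condition} gives strings $u$ of length $O(n)$ with $\val(u)=\kappa P^r$, where $\kappa\ge1$ and $1/\det B(u)$ are moderate. The sequence $B(u)$ is moderate because $|u|=O(n)$, so it is tame.

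Put $Q=\kappa(x_1^N-1)P^r$, which is nonzero, and define
\[
\gamma_1=\tau(Q)=t_1^N\,\tau(\kappa P^r)\,t_1^{-N}\;d\,\tau(\kappa P^r)\,d,\qquad\gamma_2=s\gamma_1s.
\]
Then $\gamma_1^{-1}=d\gamma_1d$ and $\gamma_2^{-1}=sd\gamma_1ds$. Substitute $B(u)$ for $\tau(\kappa P^r)$ in these expressions, and substitute fixed members of the appropriate cones for the other factors. This gives tame sequences in the cones of $\gamma_1^{\pm1}$ and $\gamma_2^{\pm1}$. By Lemma~\ref{lem:points}, $\rho(\gamma_1)-I$ is negligible. The same holds for $\gamma_1^{-1}$ and $\gamma_2^{\pm1}$, which are conjugates of $\gamma_1$ by fixed elements.

Finally, $\gamma_1$ and $\gamma_2$ generate a free semigroup. To see this, evaluate them at an integer point where $Q\ne0$, and conjugate by $d$ if the value is negative. We obtain
\[
\begin{pmatrix}1&q\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad q\ge1,
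\]
which map the open positive quadrant into its two disjoint parts $y_1>y_2$ and $y_1<y_2$. We have contradicted Theorem~\ref{thm:separation}, so (\ref{eq:hit}) holds.

It remains to select a single point. Suppose that no member of $\Theta$ is Diophantine, and let $0<\varepsilon<1$. For each $\theta\in\Theta$ there is then a nonzero $P_\theta$ with $|P_\theta(\theta)|\le\varepsilon^{n_\theta}$, where $n_\theta=\ell(P_\theta)$. Put
\[
n=\prod_{\theta\in\Theta} n_\theta,\qquad P=\prod_{\theta\in\Theta}P_\theta^{\,n/n_\theta}.
\]
By (\ref{eq:product}), $\ell(P)\le2|\Theta|n$. There is a constant $C\ge1$ with $|Q(\theta)|\le C^{\ell(Q)}$ for all $Q$ and all $\theta\in\Theta$. Thus $|P|\le(\varepsilon C^{|\Theta|})^n$ at every point of $\Theta$. For small $\varepsilon$, this contradicts (\ref{eq:hit}).
\end{proof}

\subsection{The equivalence and its consequences}

\begin{theorem}\label{thm:main}
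The following statements are equivalent.
\begin{enumerate}
\item $\Seq\subseteq\Sgt$.
\item Every $L\in\mathrm{NQL}$ is recognized by an NQFA that accepts each $w\in L$ with probability at least $c^{|w|+1}$, for some $c>0$.
\item Every language in $\mathrm{NQL}$ is recognized with one-sided bounded error by a restarting KWQFA.
\item Every system has a Diophantine point.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 1 implies 4 by Lemma~\ref{lem:test} and Theorem~\ref{thm:hard}. Statement 4 implies 2 and 3 by Lemma~\ref{lem:easy}. Now let $L\in\Seq$, so that $\overline L\in\mathrm{NQL}$. Given a machine for $\overline L$ as in 2, the series $(c/2)^{|w|+1}-p_{acc}(w)$ is positive exactly on $L$. Given a machine as in 3, the same is true of $p_{rej}-p_{acc}$. So each of 2 and 3 implies 1.
\end{proof}

Word problems of free groups are shown to be stochastic in \cite{YSa} by means of rational representations. The inclusion in general would supply a substitute for such representations for every linear group of characteristic zero.

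\begin{corollary}\label{cor:groups}
If $\Seq\subseteq\Sgt$, then every finitely generated subgroup $G$ of $\GL_m(\C)$ has a faithful finite-dimensional complex representation $\rho$ such that $\|\rho(\gamma)-I\|\ge c^{|\gamma|}$ for all $\gamma\ne1$. Here $|\gamma|$ is word length and $c>0$.
\end{corollary}

\begin{proof}
As in Lemma~\ref{lem:poly}, embed $G$ in a matrix group over $\Q(x)$. Write a symmetric generating set as $\{A_\sigma/h\}$, with $h$ and the entries of the $A_\sigma$ in $\Z[x]$. Form a system from the matrices $\diag(A_\sigma,hI)$ and padded copies of the block row $(I\ \ {-I})$ and the block column $(I\ \ I)^{\mathtt T}$. The entries of $A_w-h^{|w|}I$ are entries of a product of length $|w|+2$. At a Diophantine point $\theta$ we have $h(\theta)\ne0$, and evaluation at $\theta$ is the required representation.
\end{proof}

A product of matrices from a system is an algebraic branching program of bounded width. With a suitable fixed system, Horner's rule computes a polynomial $Q\in\Z[x_1]$ of degree at most $D$, with coefficients bounded by $2^D$, in $O(D^2)$ steps. Repetition computes $Q^j$ in $O(jD^2)$ steps. Lower bounds from the degree and height of $Q^j$ reach only the order $jD$.

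\begin{corollary}\label{cor:powers}
Suppose that $\Seq\subseteq\Sgt$, and let $\cA$ be a system in one variable. There is $c'>0$ such that, for every large $D$, some nonzero $Q\in\Z[x_1]$ of degree at most $D$, with coefficients bounded by $2^D$, has the following property. For all $j\ge1$, if a nonzero entry of a product of $n$ members of $\cA$ is divisible by $Q^j$ in $\Z[x_1]$, then $n\ge c'jD^2$.
\end{corollary}

\begin{proof}
Let $\theta$ be Diophantine. More than $2^{D^2}$ polynomials have degree at most $D$ and coefficients in $\{0,\dots,2^D\}$. Their values at $\theta$ lie in a disc of radius $2^{O(D)}$. By the pigeonhole principle, the difference $Q$ of two of them satisfies $|Q(\theta)|\le2^{-D^2/3}$ when $D$ is large.

Let $P=Q^jR\neq0$ be an entry of a product of length $n$. It has degree $O(n)$ and Mahler measure $2^{O(n)}$. The same bounds hold for $R$, since Mahler measure is multiplicative and is at least $1$ on nonzero integer polynomials. Hence $|R(\theta)|\le C^n$, with $C$ depending only on $\cA$ and $\theta$. The inequality $c^n\le|P(\theta)|\le2^{-jD^2/3}C^n$ gives the result.
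\end{proof}

\section{Bounded and Commutative Languages}

A language is \emph{bounded} if it is contained in $u_1^*\cdots u_s^*$ for some nonempty strings $u_i$. It is \emph{commutative} if it is closed under permutations of letters. For these languages we can prove the Diophantine estimate that is needed. We use Cartan's division theorem with bounds.

\begin{fact}\label{fact:cartan}
\cite[Section 6.3]{Ho} Let $a_1,\dots,a_l$ be holomorphic near $p_0\in\C^q$. There are arbitrarily small polydiscs $U$ centered at $p_0$, each with a constant $C$, for which the following holds. Every bounded holomorphic function $a$ on $U$ whose germ at $p_0$ lies in the ideal generated by the $a_i$ can be written as $\sum_ih_ia_i$ on $U$, with $\sup_U|h_i|\le C\sup_U|a|$.
\end{fact}

The next lemma is a standard consequence; compare \cite{FN}. In this section $\|\cdot\|$ is the maximum norm on $\C^k$.

\begin{lemma}\label{lem:doubling}
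Let $\Pi\subseteq\C^q$ be compact, and let $F(y,p)=\sum_\beta a_\beta(p)y^\beta$ be holomorphic near $\{\|y\|\le3\}\times\Pi$. There are $r$ and $C$ such that, for all $p\in\Pi$,
\[
\sup_{\|y\|\le2}|F(y,p)|\le C\max_{|\beta|\le r}|a_\beta(p)|\le C\sup_{\|y\|\le1}|F(y,p)|.
\]
\end{lemma}

\begin{proof}
The ring of germs at a point $p_0\in\Pi$ is Noetherian. So for some $r$, the $a_\beta$ with $|\beta|\le r$ generate the ideal of all the $a_\beta$. Cauchy's estimate gives $|a_\alpha|=O(3^{-|\alpha|})$ on a fixed neighborhood of $p_0$. By Fact~\ref{fact:cartan},
\[
|a_\alpha(p)|\le C'3^{-|\alpha|}\max_{|\beta|\le r}|a_\beta(p)|
\]
on a smaller neighborhood, for all $\alpha$. Summing over $\alpha$ and covering $\Pi$ by finitely many such neighborhoods gives the first inequality. The second is Cauchy's estimate.
\end{proof}

\begin{theorem}\label{thm:bounded}
Every bounded language in $\Seq$ and every commutative language in $\Seq$ is stochastic.
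\end{theorem}

\begin{proof}
Let $L=\{w:f(w)=0\}$ and fix nonempty strings $u_1,\dots,u_s$. Take the system of Lemma~\ref{lem:poly}, with matrices of size $m$. Let $P$ range over the nonzero entries of the products
\[
A_\triangleright A_{u_1}^{n_1}\cdots A_{u_s}^{n_s}A_\triangleleft,
\]
and put $N=1+\sum_in_i$. Then $\deg P=O(N)$, and only polynomially many $P$ belong to each $N$. We first find $\theta$ and $c>0$ such that $|P(\theta)|\ge c^N$ for all these $P$.

Put each $A_{u_i}$ in Jordan form over the algebraic closure of $\C(x)$. Choose a closed polydisc $\|x-x_*\|\le5\varrho$, with $\varrho\le1$, near which the algebraic functions involved are holomorphic and the nonzero eigenvalues have holomorphic logarithms. On it, each $P$ is a linear combination, with constant coefficients, of the functions
\[
h(x)\exp\Big(\sum_in_i\psi_i(x)\Big),
\]
where $h$ and the $\psi_i$ range over fixed finite sets of holomorphic functions. The exponents $n_i<m$ are covered by allowing $\psi_i=0$ and enlarging the set of functions $h$.

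Let $\|x_0-x_*\|\le\varrho$, and put $\varepsilon=1/N$ and $\xi_i=n_i/N$. The function $y\mapsto P(x_0+\varepsilon\varrho y)$ is then a linear combination of the functions
\[
h(x_0+\varepsilon\varrho y)\exp\Big(\sum_i\xi_i\,\frac{\psi_i(x_0+\varepsilon\varrho y)-\psi_i(x_0)}{\varepsilon}\Big).
\]
These are holomorphic in $(y,x_0,\xi,\varepsilon)$, also at $\varepsilon=0$. After the coefficients of the combination are scaled into the unit ball, all parameters lie in a fixed compact set. So Lemma~\ref{lem:doubling} applies, with $r$ and $C\geq1$ independent of $P$ and $x_0$.

Let $S(x_0)$ be the supremum of $|P|$ on $\|x-x_0\|\le\varrho/N$. The lemma gives
\[
S(x_0)\le C\max_{|\beta|\le r}|\partial^\beta P(x_0)|,\qquad S(x_1)\le C\,S(x_0)\quad\text{if }\|x_1-x_0\|\le\varrho/N.
\]
Any two points of the polydisc $\|x-x_*\|\le\varrho$ are joined by $2N$ such steps. The supremum of $|P|$ on that polydisc is at least $\varrho^{\deg P}$. This follows from Cauchy's estimate, applied to a coefficient of top degree, which is a nonzero integer and is unchanged by translation. Consequently, at every point $\theta$ of that polydisc,
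\begin{equation}\label{eq:jet}
\max_{|\beta|\le r}|\partial^\beta P(\theta)|\ge c_0^N,
\end{equation}
for a fixed $c_0>0$.

Now let $Q$ be a nonzero polynomial of degree $O(N)$. If $|\partial_iQ(\theta)|>2^N|Q(\theta)|$, then $\theta_i$ is within $O(N2^{-N})$ of one of the $O(N)$ roots of $Q$ in the $i$th variable, with the other coordinates fixed. The set of such $\theta$ in our polydisc has measure $O(N^34^{-N})$. Apply this to each $P$ and to its nonzero derivatives of order less than $r$. By the Borel--Cantelli lemma, for almost every $\theta$, all but finitely many $P$ satisfy
\[
\max_{|\beta|\le r}|\partial^\beta P(\theta)|\le2^{rN}|P(\theta)|.
\]
Almost every $\theta$ is also a zero of no $P$. Together with (\ref{eq:jet}), this gives the required $\theta$ and $c$.

It follows that, for a small enough $c_1>0$, the series $g(w)=c_1^{|w|+1}-g_\theta(w)$ is positive at a string $w\in u_1^*\cdots u_s^*$ exactly when $w\in L$. If $L$ is contained in this regular language, Fact~\ref{fact:classes} finishes the proof.

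If $L$ is commutative, take the $u_i$ to be the letters of the alphabet, and let $\widetilde w$ be $w$ with its letters sorted. The function $w\mapsto g(\widetilde w)$ is a series, because it is a fixed linear function of $\bigotimes_iM(u_i)^{n_i}$, where $M$ represents $g$ and $n_i$ counts the letters $u_i$ in $w$. It is positive exactly on $L$.
\end{proof}

\section{Concluding Remarks}

We have shown that Paz's inclusion, error reduction for nondeterministic quantum automata, and the existence of Diophantine points are the same problem. The reduction from the last of these is explicit. A system without a Diophantine point yields a counterexample $L_\cA$, and this language is decidable. Thus, if any language in $\Seq$ fails to be stochastic, a decidable one does.

The Diophantine statement itself remains unproved. In one variable, a Borel--Cantelli argument keeps almost every point exponentially far from all roots of the entries of products of length $n$. The difficulty lies in roots of high multiplicity and in tight clusters of roots. Section~5 controls these for bounded languages, and Corollary~\ref{cor:powers} shows that a general proof must control them sharply.

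\begin{openproblem}
Does every system have a Diophantine point? Is almost every point Diophantine?
\end{openproblem}

\begin{openproblem}
Does the lower bound of Corollary~\ref{cor:powers} hold unconditionally? A single system that violates it would show that $\Seq\not\subseteq\Sgt$.
\end{openproblem}

\begin{openproblem}
If a particular language $L$ lies in $\Seq\cap\Sgt$, must $\overline L$ have an NQFA that accepts each member $w$ with probability at least $c^{|w|+1}$?
\end{openproblem}

\end{document}
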